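# Margolis homology and the Morava K-theory of unbounded homotopy limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which vanishing conditions on Margolis homology force a homotopy limit of bounded below spectra, with no uniform lower bound, to be $K(n)$-acyclic. The criterion of Angelini-Knoll and Salch, which uses only $Q_n$, is false. We prove that vanishing for all $Q_m$ with $m\ge n$, and for all $P^s_t$ with $t$ outside a finite set, suffices, even for telescopic acyclicity. None of these $Q_m$, and no infinite set of values of $t$, can be dropped. As an application, we show that $TP(y(n))$ is $T(m)$-acyclic for $1\le m<n$ but is not $K(n)$-acyclic.

## 1. Introduction

Let $\dots\to X_2\to X_1$ be a sequence of bounded below spectra. Often only the mod $p$ cohomology of the $X_i$ can be computed, and one wants to decide from it whether $\lim X_i$ is $K(n)$-acyclic. For a single bounded below spectrum, it is enough that the Margolis homology of $Q_n$ vanish. For a sequence there is a difficulty. The $Q_n$-homology of $\mathbb{R}P^\infty_{-i}$ sits near the bottom cell, so it disappears as $i\to\infty$. Yet by Lin's theorem the limit is a $2$-complete sphere.

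Adams' theorem [Ada, III.15.2] lets one commute connective Morava K-theory with the limit when the $X_i$ have a common lower bound. Sadofsky's spectral sequence (see [Pet, Appendix A]) treats $K(n)$-local $X_i$. Neither covers the Greenlees filtration of topological periodic cyclic homology $TP$. With that example in mind, the main theorem of Angelini-Knoll and Salch [AKS] asserts that $\lim X_i$ is $K(n)$-acyclic under five hypotheses:

1. the $X_i$ are bounded below and $p$-complete;
2. each $H_*X_i$ has finite type;
3. the $Q_n$-Margolis homology of $\{H_*X_i\}$ is pro-zero;
4. $\pi_s(\lim X_i)/p$ is finite for large $s$;
5. the degrees of the comodule primitives of the $H_*X_i$ have a common upper bound.

That statement has to be replaced before it can be improved.

**Theorem 1.1** (Theorem 2.1). *At every prime there is a sequence satisfying (1)–(5) for all $n\ge1$ whose limit is the $p$-completion of $S^{-1}$.*

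The replacement uses all the Margolis operations $Q_m$ and $P^s_t$.

**Definition 1.2.** Let $I\subseteq\{0,1,\dots\}$ and $J\subseteq\{1,2,\dots\}$. A module over the Steenrod algebra is *$(I,J)$-acyclic* if it is bounded below and its Margolis homology vanishes for every $Q_m$ with $m\in I$ and every Margolis operation $P^s_t$ with $t\in J$. A spectrum is *$(I,J)$-acyclic* if it is bounded below and its cohomology is $(I,J)$-acyclic.

Our main result classifies the criteria of this kind.

**Theorem 1.3** (Theorem 2.13). *For every prime $p$ and every $n\ge1$, the following are equivalent.*

- *(a) $I$ contains every $m\ge n$, and $J$ is cofinite.*
- *(b) If $\{X_i\}$ is a sequence of bounded below spectra and $\operatorname{colim}H^*X_i$ is a filtered colimit of $(I,J)$-acyclic modules, then $\lim X_i$ is $T(m)$-acyclic for all $m\ge n$.*
- *(c) Every countable product of $(I,J)$-acyclic spectra is $K(n)$-acyclic.*

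Statement (b) needs no completeness, no finite type hypothesis, and nothing like (4) or (5). Its proof combines familiar tools: the Adams spectral sequence of an inverse limit, as in [LNR], and the finite complexes of Mitchell and Smith, used much as in [MR].

Most of the work goes into (c)$\Rightarrow$(a). We construct spectra with finite total homotopy, and with vanishing Margolis homology for *every* $Q_m$, whose product is not $K(n)$-acyclic. So even the vanishing of all Milnor primitives on every term is not enough. The construction uses the associative structure on Ravenel's spectra due to Beardsley and Lawson [BL]. It borrows the use of ultraproducts from [BSS], and the passage from a gap in degrees to an algebraic model resembles [GWX].

The new criterion recovers the application in [AKS] to $TP$ of forms of $BP\langle n\rangle$, which also follows from [CMNN]. A second consequence announced in [AKS] is that $TP(y(n))$ is $K(m)$-acyclic for $1\le m\le n$, where $y(n)$ is Mahowald's $2$-primary Thom spectrum. We determine what is true in that range.

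**Theorem 1.4** (Theorem 3.2). *For $n\ge1$, the spectrum $TP(y(n))$ is $T(m)$-acyclic for $1\le m<n$, and it is not $K(n)$-acyclic.*

Angelini-Knoll and Quigley [AKQ] prove that the *continuous* $k(m)$-homology of $TP(y(n))$ is simple $v_m$-torsion for $1\le m\le n$. Their theorem is unaffected. Our proof of vanishing rests on the corresponding result of Keenan and McCandless for $TR$ [KM].

### 1.1. Conventions

Spectra are $p$-local and limits are homotopy limits. We write $H=H\mathbb F_p$, and $A$ for the Steenrod algebra. Homology and cohomology have coefficients in $\mathbb F_p$. The telescope of a $v_n$-self-map of a finite type $n$ spectrum is $T(n)$. A spectrum is *$\pi$-finite* if $\pi_*$ is a finite group.

The dual $A_*$ has the usual basis of monomials in $\tau_m$ and $\xi_t$, of degrees $2p^m-1$ and $2p^t-2$. At $p=2$ we let $\tau_{t-1}$ denote Milnor's $t$-th generator and $\xi_t$ its square. The operation $Q_m$ is dual to $\tau_m$, and $P^s_t$ is dual to $\xi_t^{p^s}$.

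The *Margolis operations* are the $Q_m$ and the $P^s_t$ with $s<t$ (with $s<t-1$ if $p=2$). Such an operation $x$ generates a subalgebra $\mathbb F_p[x]/x^2$ or $\mathbb F_p[x]/x^p$. A module is *$x$-acyclic*, that is, has vanishing Margolis homology, exactly when it is free over this subalgebra.

### 1.2. Organization

Section 2 proves Theorems 1.1 and 1.3. Section 3 contains the applications. Appendix A collects the facts about Margolis homology that we use.

## 2. Morava K-theory of homotopy limits

### 2.1. Is pro-vanishing of Margolis homology enough?

**Theorem 2.1.** *Let $X_i$, for $i\ge1$, be the $p$-completed Thom spectrum over $B\Sigma_p$ of $-i$ times the reduced complex permutation representation. Then (1)–(5) hold for every $n\geq 1$, and $\lim X_i\simeq(S^{-1})^\wedge_p$.*

*Proof.* The limit is identified by the theorems of Lin and Gunawardena [Lin, AGM]. Conditions (1), (2) and (4) are then clear.

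Let $|u|=1$ and $y=\beta u$. A basis of $H^*X_i$ consists of $y^{k(p-1)}$ for $k\ge-i$ and $uy^{k(p-1)-1}$ for $k>-i$. Since $Q_n(uy^j)=y^{j+p^n}$, the $Q_n$-homology lies within $2p^n$ of the bottom degree $-2i(p-1)$. This gives (3).

Finally, $P^k(uy^{-1})=(-1)^kuy^{k(p-1)-1}$, and the Bockstein of this class is $\pm y^{k(p-1)}$. So $H^*X_i$ is generated in negative degrees. Dually, $H_*X_i$ has no primitives in degrees $\ge0$, which is (5). ∎

The argument in [AKS] shows that certain classes in $k(n)_*\lim X_i$ die in every $k(n)_*X_i$, and infers that they are zero. Here that inference fails for high powers of $v_n$ times the bottom class.

### 2.2. Recollections

Put $I_n=(p,v_1,\dots,v_{n-1})$. Both $BP\wedge T(n)$ and $v_n^{-1}BP/I_n$ have the Bousfield class of $K(n)$ [Hov, §1], [Rav84, Theorem 2.1]. This has the following standard consequence.

**Lemma 2.2.** *A $K(n)$-acyclic $BP$-module $M$ is $T(n)$-acyclic. If in addition $I_n$ acts nilpotently on $\pi_*M$, then $v_n^{-1}\pi_*M=0$.*

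To avoid a clash with telescopes, we write $R_r$ for the spectrum that Ravenel calls $T(r-1)$.

**Theorem 2.3** ([BL, §7.5]). *There is a sequence of $E_1$-rings $R_1\to R_2\to\cdots$ with colimit $BP$ such that $H_*R_r=\mathbb F_p[\xi_1,\dots,\xi_{r-1}]\subset A_*$.*

### 2.3. Acyclicity of sequential homotopy limits

**Theorem 2.4.** *Let $\{X_i\}$ be a sequence of bounded below spectra, and put $N=\operatorname{colim}H^*X_i$. Suppose that $N\otimes H^*F$ is a flat $A$-module for some finite spectrum $F$. Then $\lim X_i$ is $T(m)$-acyclic for every $m\ge1$ with $K(m)_*F\ne0$.*

*Proof.* Choose a finite type $m$ spectrum $V$ with a $v_m$-self-map $v$ that is zero in homology. Put $Y_i=V\wedge F\wedge X_i$ and $Y=\lim Y_i=V\wedge F\wedge\lim X_i$. Since $V\wedge F$ has type $m$, it suffices to show that $v^2=0$ on $\pi_*Y$.

Write $E_i^{s,t}=\operatorname{Ext}^{s,t}_{A_*}(\mathbb F_p,H_*Y_i)$. The dual of this group is $\operatorname{Tor}^A_{s,t}(\mathbb F_p,H^*Y_i)$. The module $\operatorname{colim}H^*Y_i$ is a finite extension of shifts of $N\otimes H^*F$, so it is flat. Thus for $s>0$ the duals of the $E_i^{s,t}$ have colimit zero. It follows that $\{E_i^{s,t}\}_i$ is pro-zero: otherwise some $E_i^{s,t}$ would carry a functional that is nonzero on the image of every later term.

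Each $Y_i$ is bounded below and killed by a power of $p$, so $Y_i\simeq\operatorname{Tot}(H^{\wedge\bullet+1}\wedge Y_i)$ by [Bou, Theorem 6.6]. Filter $Y$ by
$$\operatorname{fil}^t=\lim_i\operatorname{Tot}\,\tau_{\ge t}(H^{\wedge\bullet+1}\wedge Y_i).$$
Then $\lim_t\operatorname{fil}^t=0$, and $Y/\operatorname{fil}^t$ has homotopy only in degrees below $t$. By the previous paragraph, the only homotopy groups of the $t$-th layer are $\lim E_i^{0,t}$ in degree $t$ and $\lim^1E_i^{0,t}$ in degree $t-1$. So there is a natural exact sequence
$${\lim}^1E_i^{0,d+1}\to\pi_dY\to\lim E_i^{0,d}.$$
The map $v$ is zero on the outer terms, so $v^2$ is zero on the middle term. ∎

**Corollary 2.5.** *In Theorem 1.3, (a) implies (b).*

*Proof.* By Lemma A.4 there is a finite spectrum $F$ with $K(m)_*F\neq0$ for all $m\ge n$ that is acyclic for $Q_0,\dots,Q_{n-1}$ and for the finitely many Margolis operations $P^s_t$ with $t\notin J$. If $M$ is $(I,J)$-acyclic, then $M\otimes H^*F$ is free by Lemma A.1 and Theorem A.3. So $N\otimes H^*F$ is a filtered colimit of free modules, and Theorem 2.4 applies. ∎

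### 2.4. Products, with one Milnor primitive omitted

**Proposition 2.6.** *Let $m\ge n$. There are bounded below spectra $X_a$, acyclic for every Margolis operation except $Q_m$, whose product is not $K(n)$-acyclic.*

*Proof.* By Lemma A.2, $H^*k(m)=A/AQ_m$ is acyclic for every Margolis operation except $Q_m$. If $m=n$, take $X_a=k(n)$.

Suppose $m>n$. Let $Y$ be the quotient of $BP$ with $\pi_*Y=\mathbb F_p[v_n,v_m]$. Let $x$ be a formal variable of degree $|v_n|-|v_m|$. Define $X_a$ as the cofiber of $v_n-xv_m$ acting on the finite wedge $Y[x]/x^{a+1}$. Then
$$\pi_*X_a=\mathbb F_p[v_m,x]/x^{a+1},\qquad v_n=xv_m.$$

Powers of $x$ filter $X_a$, with layers that are shifts of $Y/v_n=k(m)$. Each boundary map factors through multiplication by $v_m$ on $Y$, which is zero in homology. So $H^*X_a$ is an extension of shifts of $H^*k(m)$.

The product is a $BP$-module on whose homotopy $I_n$ acts as zero. No power of $v_n$ kills $(1,1,\dots)$, so Lemma 2.2 applies. ∎

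### 2.5. Products, with infinitely many values of $t$ omitted

Fix an infinite set $\Omega$ of positive integers. Call a spectrum *good* if it is $\pi$-finite and acyclic for all $Q_m$ and for all Margolis operations $P^s_t$ with $t\notin\Omega$. A module $W$ over an $E_1$-ring has *length* $\le\ell$ if it has a filtration $W=W^0\leftarrow\dots\leftarrow W^\ell=0$ by modules whose layers are good.

An extension of good spectra need not be good, because the boundary map can be nonzero in homology. The next lemma removes this defect.

**Lemma 2.7.** *Let $W$ be an $R$-module of length $\le\ell$. Let $U_0\to\dots\to U_\ell$ be maps of finite spectra, each zero in homology. Then $W\wedge U_0\to W\wedge U_\ell$ factors through a good $R$-module.*

*Proof.* The case $\ell=0$ is trivial. By induction, $W^1\wedge U_1\to W^1\wedge U_\ell$ factors through a good $R$-module $X'$. Let $X$ be the pushout of
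$$W\wedge U_0\leftarrow W^1\wedge U_0\to X'.$$
Our map factors through $X$. There is a cofiber sequence $X'\to X\to(W/W^1)\wedge U_0$, whose boundary map factors through $W^1\wedge U_0\to W^1\wedge U_1$. So the sequence is short exact in cohomology, and $X$ is good by Lemma A.1. ∎

To use the lemma, we need modules of bounded length on which long composites of such maps are nonzero. They will come from a gap in the operations that are linear over $R_r$.

Put $q_r=2p^r-2$, and let $C_r$ be the graded ring of $R_r$-linear self-maps of $H$. As $A_*$ is free over $H_*R_r$, we have
$$\pi_*(H\wedge_{R_r}H)=A_*/(\xi_1,\dots,\xi_{r-1}).$$
The ring $C_r$ is the dual subalgebra of $A$.

Let $\Gamma$ be the divided power algebra over $\mathbb F_p$ with basis $\gamma_w$ for $w\ge0$, graded by the *weight* $w$. Let $\Gamma_k$ be the span of the $\gamma_w$ with $w<p^k$. For $k<r$, send $\gamma_w$ to the Milnor basis element dual to $\xi_r^w$. This identifies $\Gamma_k$ with the subalgebra of $C_r$ generated by $P^0_r,\dots,P^{k-1}_r$. Both $C_r$ and $A$ are free over $\Gamma_k$ on either side, by Lemma A.2.

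**Lemma 2.8.** *Fix integers $w$ and $j$. For large $r$, the group $C_r^{wq_r+j}$ is zero if $j<0$ or $w<0$, and is spanned by $\gamma_w$ if $j=0\le w$. For large $r$ its dimension is bounded by a constant depending only on $j$.*

*Proof.* Give $\xi_{r+i}$ and $\tau_{r+i}$ weight $p^i$, and give $\tau_0,\dots,\tau_{r-1}$ weight $0$. Define the *excess* of a monomial to be its degree minus $q_r$ times its weight. The generators $\xi_{r+i}$, $\tau_{r+i}$ and $\tau_i$ (for $i<r$) have excess $2p^i-2$, $2p^i-1$ and $2p^i-1$.

So a monomial of weight $w'$ has excess between $0$ and
$$2w'+\sum_{i<r}(2p^i-1)\le2w'+q_r-r.$$
For large $r$, a monomial of degree $wq_r+j$ therefore has weight $w$ and excess $j$. The only generator of excess $0$ is $\xi_r$, and at most two generators have any given excess. ∎

Choose a nonprincipal ultrafilter $\mathcal U$ on $\Omega$. "Almost all $r$" refers to $\mathcal U$. Let $\mathcal T$ be the ultraproduct of the stable $\infty$-categories of $R_r$-modules. Its objects are sequences $L=(L_r)$, and $[L,L']=\prod_{\mathcal U}[L_r,L'_r]$. A finite diagram in $\mathcal T$ is represented by diagrams of $R_r$-modules for almost all $r$.

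Write $L\{w\}=(\Sigma^{wq_r}L_r)$. Let $\mathcal D\subset\mathcal T$ be the smallest stable subcategory containing all the $H\{w\}$. For $L\in\operatorname{Pro}(\mathcal D)$, put
$$h^j(L)=\bigoplus_w[L,\Sigma^jH\{w\}].$$
The functor $h^*$ takes cofiltered limits to colimits, and $h^*(L)=0$ only if $L=0$.

**Lemma 2.9.** *We have $h^j(H)=0$ for $j<0$, and $h^0(H)=\Gamma$. Each $h^j(H)$ is a finitely generated free right $\Gamma$-module.*

*Proof.* The first two claims follow from Lemma 2.8. For $k<r$, the right $\Gamma_k$-module $\bigoplus_wC_r^{wq_r+j}$ is a summand of $C_r$, so it is free. In any bounded range of weights it agrees with $h^j(H)$ for almost all $r$. Hence $\operatorname{Tor}_1^\Gamma(h^j(H),\mathbb F_p)=0$. Since $h^j(H)$ lies in nonnegative weights, it is free. Its dimension in each weight is bounded, so its rank is finite. ∎

In particular, the mapping spaces between the $H\{w\}$ are discrete. Their finite sums form the opposite of the category of finitely generated free graded $\Gamma$-modules. The inclusion of this category extends to an exact functor on perfect complexes, and then to a contravariant functor
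$$Z\colon D(\Gamma)\to\operatorname{Pro}(\mathcal D)$$
taking colimits to limits. Here $D(\Gamma)$ is the derived $\infty$-category of graded left $\Gamma$-modules. The functor $Z$ has an adjoint $h$, with $[L,Z(M)]=[M,h(L)]$, and the cohomology of $h(L)$ is $h^*(L)$.

Put $\mathbf Z=Z(\mathbb F_p)$. By Lemma 2.9,
$$h^j(\mathbf Z)=h^j(H)\otimes_\Gamma\mathbb F_p\quad\text{is finite, and is zero for }j<0.\tag{$*$}$$

For $k\ge2$, let $B_k$ be the bar resolution of $\mathbb F_p$ over $\Gamma_k$, cut off above homological degree $k$. Its homology lies in degrees $0$ and $k$. Put $Z_k=Z(\Gamma\otimes_{\Gamma_k}B_k)\in\mathcal D$, so that $\mathbf Z=\lim Z_k$.

For almost all $r$, the module $Z_{k,r}$ has a filtration with layers $\Sigma^{-s}L^s$ for $0\le s\le k$. Each $L^s$ is a finite sum of modules $\Sigma^{wq_r}H$, we have $L^0=H$, and the complex $H^*L^\bullet$ is $A\otimes_{\Gamma_k}B_k$. The maps $Z_{k+1,r}\to Z_{k,r}$ respect these filtrations.

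For a spectrum $E$, consider the functor $L\mapsto\prod_{\mathcal U}[E,L_r]$ on $\mathcal D$, formed with maps of underlying spectra. It extends to a homological functor $\Theta_E\colon\operatorname{Pro}(\mathcal D)\to\operatorname{Pro}(\mathrm{Ab})$.

**Lemma 2.10.**

- *(i) For each $k$, the spectrum $Z_{k,r}$ is good for almost all $r$.*
- *(ii) If $E$ is a finite extension of bounded below $H$-modules, then $\Theta_E(\Sigma^j\mathbf Z\{w\})=0$ for all $j$ and $w$.*

*Proof.* (i) The filtration gives a spectral sequence converging to $H^*Z_{k,r}$, with $E_2=A\otimes_{\Gamma_k}H_*(B_k)$. The only possible differential goes from $s=k$ to $s=0$.

The spectral sequence receives a map from the one for $R_r$-linear cohomology, whose $E_2$-term is $C_r\otimes_{\Gamma_k}H_*(B_k)$. There, the differential on a class of weight $w$ in $1\otimes H_k(B_k)$ lands in a quotient of $C_r^{wq_r-k+1}$. Only finitely many weights occur, so these groups vanish for large $r$ by Lemma 2.8. By $A$-linearity, the first spectral sequence collapses.

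So $H^*Z_{k,r}$ is a finite extension of shifts of $A\otimes_{\Gamma_k}\mathbb F_p$. By Lemma A.2, that module is acyclic for all Margolis operations other than the $P^s_r$. Since $r\in\Omega$, the spectrum $Z_{k,r}$ is good.

(ii) We may assume that $E$ is a sum of spectra $\Sigma^dH$, with $d$ bounded below. It then suffices to prove the following for each $k$ and almost all $r$: every composite
$$\Sigma^dH\to Z_{k+1,r}\to Z_{k,r}\qquad\text{with }-d<(p^{k+1}-1)q_r$$
is null.

The spectral sequence for maps from $H$ to $Z_{k+1,r}$ has $E_1=\operatorname{Hom}_{\Gamma_{k+1}}(B_{k+1},A)$. The algebra $\Gamma_{k+1}$ is self-injective and $A$ is free over it, so $E_2^s=0$ for $0<s\le k$. The group $E_2^0$ consists of the elements of $A$ killed by the augmentation ideal of $\Gamma_{k+1}$. These are multiples of $\gamma_{p^{k+1}-1}$, so they have degree at least $(p^{k+1}-1)q_r$.

Our map therefore lifts to the last layer $\Sigma^{-k-1}L^{k+1}$. That layer maps to zero in $Z_{k,r}$. ∎

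**Proposition 2.11.** *Let $BP\to Y$ be a map of $BP$-modules with $Y$ $\pi$-finite. There is an integer $\ell$ with the following property. If $E$ is a finite extension of bounded below $H$-modules, then for almost all $r$ the map $R_r\to Y$ factors through an $R_r$-module $W_r$ of length $\le\ell$ such that $[E,W_r]\to[E,Y]$ is zero.*

*Proof.* Call a pro-object *$\ell$-cellular* if it is an iterated extension of $\ell$ objects of the form $\Sigma^j\mathbf Z\{w\}$. If $M\in D(\Gamma)$ has finite total cohomology, then $M$ is a finite extension of shifts of $\mathbb F_p$. So $Z(M)$ is $\ell$-cellular for some $\ell$.

*Step 1: choice of $\ell$.* Let $\mathbf R\in\operatorname{Pro}(\mathcal D)$ corepresent maps out of $(R_r)\in\mathcal T$. Then $h^*(\mathbf R)=\mathbb F_p$. Put $\mathbf L_0=\mathbf R$, and let $\mathbf L_{i+1}$ be the fiber of the map
$$\mathbf L_i\to Z(\tau^{\le i}h(\mathbf L_i))$$
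adjoint to $\tau^{\le i}h(\mathbf L_i)\to h(\mathbf L_i)$.

By $(*)$ and induction, each $h^j(\mathbf L_i)$ is finite, and is zero for $j\ll0$. So each $\mathbf R/\mathbf L_i$ is cellular. The map $\mathbf L_{i+1}\to\mathbf L_i$ is zero on $h^j$ for $j\le i$. Hence $\lim\mathbf L_i=0$ and $\mathbf R=\lim\mathbf R/\mathbf L_i$.

The module $Y$ is a finite extension of shifts of $H$, so the constant sequence $Y$ lies in $\mathcal D$. Therefore $\mathbf R\to Y$ factors through some $\mathbf W=\mathbf R/\mathbf L_i$. Choose $\ell$ so that $\mathbf W$ is $\ell$-cellular.

*Step 2: killing maps from $E$.* Lemma 2.10(ii) gives $\Theta_E(\mathbf W)=0$. So $\mathbf W\to Y$ factors through some $W'\in\mathcal D$ such that $\Theta_E(W')\to\Theta_E(Y)$ is zero.

*Step 3: restoring the length.* We claim that any map from an $\ell$-cellular $\mathbf W$ to an object $W'\in\mathcal D$ factors through an iterated extension $W$ of $\ell$ objects $\Sigma^jZ_k\{w\}$. The argument is a standard one (compare [BvdB, §2]).

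Choose a fiber sequence $\Sigma^j\mathbf Z\{w\}\to\mathbf W\to\mathbf W''$ with $\mathbf W''$ $(\ell-1)$-cellular. The map $\Sigma^j\mathbf Z\{w\}\to W'$ factors through some $Z'=\Sigma^jZ_k\{w\}$. By induction, the resulting map $\mathbf W''\to W'/Z'$ factors through an extension $W''$ of $\ell-1$ such objects. Take $W=W'\times_{W'/Z'}W''$. This proves the claim.

We now have $\mathbf R\to W\to Y$ with $W\in\mathcal D$, which is a factorization of $(R_r)\to Y$ in $\mathcal T$. For almost all $r$, the module $W_r$ has length $\le\ell$ by Lemma 2.10(i), and $[E,W_r]\to[E,Y]$ is zero by Step 2. ∎

**Theorem 2.12.** *For each $n\ge1$ there are good spectra $X_1,X_2,\dots$ whose product is not $K(n)$-acyclic.*

*Proof.* Let $v\colon\Sigma^dV\to V$ be a $v_n$-self-map of a finite type $n$ spectrum. Put $V_a=\Sigma^{ad}V\wedge DV$, and let $f_a\colon V_a\to S$ be adjoint to $v^a$. We first construct, for each $a$, an integer $r_a>r_{a-1}$, a good $R_{r_a}$-module $X_a$, and a map $\iota_a\colon S\to X_a$ with $\iota_af_a\ne0$.

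Since $v^a$ is nonzero in $K(n)$-homology, the composite $V_a\to S\to BP$ is essential. It stays essential in $Y=\tau_{\le e}(BP/p^e)$ for large $e$. Take $\ell$ from Proposition 2.11 for this $Y$. Let $\bar H$ be the fiber of $S\to H$, and put
$$E=V_a\wedge\operatorname{cofib}(\bar H^{\wedge\ell}\to S).$$
This is a finite extension of bounded below $H$-modules. Choose $r=r_a>r_{a-1}$ and $W=W_r$ as in the proposition. The composite
$$V_a\wedge\bar H^{\wedge\ell}\to V_a\xrightarrow{f_a}S\to W$$
is essential. Otherwise $V_a\to W$ would extend over $E$, and $V_a\to Y$ would be null.

The spectrum $W$ is bounded above and $\bar H^{\wedge\ell}$ has finite type. So the composite remains essential when $\bar H^{\wedge\ell}$ is replaced by a large finite skeleton $G_\ell$. Each map $\bar H^{\wedge j+1}\to\bar H^{\wedge j}$ is zero in homology. We can therefore choose finite subcomplexes $G_j\subset\bar H^{\wedge j}$, with $G_0=S$, so that the restrictions $G_{j+1}\to G_j$ are defined and zero in homology.

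By adjunction, $V_a\to S\to W\to W\wedge DG_\ell$ is essential. Lemma 2.7, with $U_j=DG_j$, factors the last map through a good $R_r$-module $X_a$. This gives $\iota_a$.

Now put
$$\bar X=\prod_aX_a\Big/\bigvee_aX_a=\operatorname*{colim}_b\prod_{a\ge b}X_a .$$
The $b$-th term is an $R_{r_b}$-module, compatibly in $b$, so $\bar X$ is a $BP$-module. The $\iota_a$ define a map $\iota\colon S\to\bar X$.

For $a\ge b$, the map $f_a$ factors through $f_b$, so $\iota_af_b\ne0$. Hence $\iota f_b\neq0$ for all $b$. These classes define a nonzero element of $\operatorname{colim}_b[V_b,\bar X]$, which is a homotopy group of the smash product of $\bar X$ with a $v_n$-telescope. So $\bar X$ is not $T(n)$-acyclic, and by Lemma 2.2 it is not $K(n)$-acyclic.

Each $X_a$ is $\pi$-finite, so $\bigvee X_a$ is $K(n)$-acyclic. Therefore $\prod X_a$ is not. ∎

### 2.6. The main theorem

**Theorem 2.13.** *Conditions (a), (b) and (c) of Theorem 1.3 are equivalent.*

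*Proof.* Corollary 2.5 gives (a)$\Rightarrow$(b). A countable product is the limit of its finite subproducts, and $T(n)$-acyclic spectra are $K(n)$-acyclic, so (b)$\Rightarrow$(c).

Suppose (a) fails. If $I$ omits some $m\ge n$, then Proposition 2.6 shows that (c) fails. If the complement $\Omega$ of $J$ is infinite, then Theorem 2.12 shows that (c) fails. ∎

**Remark 2.14.** The classification covers sets of operations that contain, for each $t$, all or none of the $P^s_t$. For other sets our results are incomplete. For example, we do not know whether one may omit all the $P^0_t$ and keep the rest. Nor do we know whether hypothesis (5) could replace the condition on $J$ in (c).

## 3. Topological periodic cyclic homology

### 3.1. Truncated Brown–Peterson spectra

Let $p$ be odd, and let $R$ be an $E_2$ form of $BP\langle n\rangle$ satisfying the running assumption of [AKS]. By Bruner and Rognes [BR, Proposition 6.1], every $E_\infty$ form does. The assumption gives that each nonzero column of the $E^\infty$-page of the homological Tate spectral sequence is a shift of the comodule algebra
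$$\Lambda=\mathbb F_p[\bar\xi_1^p,\dots,\bar\xi_{n+1}^p,\bar\xi_{n+2},\dots]\otimes E(\tau'_{n+2},\tau'_{n+3},\dots)\otimes E(\lambda_1,\dots,\lambda_{n+1}).$$
Here bars denote conjugates, $\lambda_j=\bar\xi_j^{p-1}\sigma\bar\xi_j$, and $\tau'_{j+1}=\bar\tau_{j+1}-\bar\tau_j(\sigma\bar\tau_j)^{p-1}$.

**Corollary 3.1.** *$TP(R)$ is $T(m)$-acyclic for $m\ge n+2$.*

*Proof.* The map $THH(R)\to H$ induces a map of comodule algebras $\Lambda\to A_*$ with kernel $(\lambda_1,\dots,\lambda_{n+1})$. Its image $\Lambda'$ is dual to $A\otimes_{A'}\mathbb F_p$, where $A'$ is spanned by the ordered monomials in $Q_0,\dots,Q_{n+1},P^0_1,\dots,P^0_{n+1}$.

Filter $\Lambda$ by powers of the kernel. The layers are finitely generated free $\Lambda'$-modules with compatible coaction. Filtering these by the degrees of their generators shows that $\Lambda$ is a finite extension of shifts of $\Lambda'$. By Lemma A.2, the dual of $\Lambda$ is $(I,J)$-acyclic for $I=J=\{n+2,n+3,\dots\}$.

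The continuous cohomology of the Greenlees filtration has an exhaustive filtration by bounded below submodules. Each is built from shifts of the dual of $\Lambda$, with finitely many contributing in each degree. Apply Corollary 2.5. ∎

### 3.2. The Thom spectra $y(n)$

Let $p=2$. The $E_1$-ring $y(n)$ is the Thom spectrum of the loop map $\Omega J_{2^n-1}S^2\to\Omega^2S^3\to BO$. We work up to $2$-adic equivalence, which does not affect $T(m)$- or $K(m)$-acyclicity for $m\ge1$.

**Theorem 3.2.** *For $n\geq1$, the spectrum $TP(y(n))$ is $T(m)$-acyclic for $1\le m<n$, and it is not $K(n)$-acyclic.*

*Proof.* Write $R=y(n)$, and omit $R$ from $THH$, $TC^-$, $TP$ and $TR$. Since $R$ is the Thom spectrum of a loop map, the bimodule $R$ is the colimit over $J_{2^n-1}S^2$ of a local system with fiber $R\wedge R$. So it has a finite filtration with layers $\Sigma^{2j}R\wedge R$, for $0\le j<2^n$.

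*The Frobenius is an equivalence.* For each bimodule $M$ there is a natural map
$$THH(R;M)\to THH(R;M\wedge_RM)^{tC_2},$$
which is the cyclotomic Frobenius when $M=R$ [KMN, Theorem D]. Both sides are exact in $M$. For $M=R\wedge R$ the map is the Tate diagonal of $R$, which is a $2$-adic equivalence [NS, Theorem III.1.7]. So it is one for $M=R$. By [NS, Lemma II.4.2 and Theorem II.4.10],
$$TP\simeq TC^-\simeq\lim_kTR^k,\qquad TR^k=THH^{C_{2^{k-1}}},$$
where the limit is along the inclusions of fixed points.

*Nonvanishing.* The Adams spectral sequence gives $BP_*R\cong BP_*/I_n[t_1,\dots,t_n]$ as a $BP_*$-module (compare [MRS]). The spectrum $THH$ is built from finitely many even shifts of $R$. Hence $BP_*THH$ is nonzero, $v_n$-torsion-free, and killed by a power of $I_n$. By Lemma 2.2, $THH$ is not $K(n)$-acyclic.

By the Gysin sequence, $THH_{hS^1}$ is not $K(n)$-acyclic either. In the fiber sequence
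$$\Sigma THH_{hS^1}\to TC^-\to TP$$
the last two terms are equivalent, so they cannot be $K(n)$-acyclic.

*Vanishing.* Let $1\le m<n$. Keenan and McCandless prove that $TR$ is $T(m)$-acyclic [KM]; we use its $2$-typical summand. Let $v$ be a $v_m$-self-map of a finite type $m$ spectrum $V$. The profinite group $\pi_d(V\wedge TR)$ is the union of the closed subgroups $\ker v^e$. By Baire's theorem one of them has finite index, so a single power of $v$ kills the whole group. Thus $\prod_kTR$ is $T(m)$-acyclic.

The skeleta of $BC_{2^k}$ give $\prod_kTR_{hC_{2^k}}$ an exhaustive filtration with layers $\Sigma^j\prod_kTR$. So this product is also $T(m)$-acyclic. Isotropy separation gives cofiber sequences
$$TR_{hC_{2^k}}\to TR\to TR^k.$$
Hence $\prod_kTR^k$ is $T(m)$-acyclic, and so is $\lim_kTR^k$. ∎

## Appendix A. Facts about Margolis homology

**Lemma A.1.** *The $x$-acyclic modules are closed under extensions. If $M$ and $M'$ are bounded below, one of them is finite, and one of them is $x$-acyclic, then $M\otimes M'$ is $x$-acyclic.*

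*Proof.* Extensions of free modules are free. For the second claim, filter the other factor by degree. The resulting filtration is finite in each degree, and its layers are sums of shifts of the acyclic factor. ∎

**Lemma A.2.** *Consider all $Q_m$ and all $P^s_t$ with $s\ge0$. In any fixed order, the monomials in these elements, with exponents below $2$ and $p$ respectively, form a basis of $A$. Those involving only $t\ge r$ form a basis of $C_r$. If a subalgebra $A'$ is spanned by the ordered monomials in a subset of these elements, then $A$ is free over $A'$ on either side, as is $C_r$ if it contains $A'$. Moreover, $A\otimes_{A'}\mathbb F_p$ is $x$-acyclic for each Margolis operation $x$ outside that subset.*

*Proof.* For Ravenel's form of the May filtration [Rav86, §3.2], the associated graded of $A$ is the tensor product of the exterior and truncated polynomial algebras on these elements. This gives the basis of $A$, and a dimension count gives that of $C_r$. For freeness, put the generators of $A'$ first or last. For acyclicity, put $x$ first and the generators of $A'$ last. ∎

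**Theorem A.3** (Adams–Margolis [AM], Moore–Peterson [MP]). *A bounded below $A$-module that is acyclic for every Margolis operation is free.*

**Lemma A.4.** *Given $n\geq1$ and finitely many Margolis operations $P^s_t$, there is a finite spectrum $F$ that is acyclic for these and for $Q_0,\dots,Q_{n-1}$, and has $K(m)_*F\ne0$ for all $m\ge n$.*

*Proof.* Mitchell [Mit] constructs a type $n$ complex whose cohomology is free over $A(n-1)$, and hence acyclic for $Q_0,\dots,Q_{n-1}$. By Lemma A.1 it suffices to find, for a single $x=P^s_t$, a nontrivial $x$-acyclic finite spectrum with even cells.

We follow Smith's construction [Rav92, Appendix C]. For each $d\geq1$ there are an integer $k$ and an idempotent $e\in\mathbb Z_{(p)}[\Sigma_k]$ such that, for an evenly graded vector space $U$, we have $eU^{\otimes k}\ne0$ exactly when $\dim U\ge d$. Take $Y=\mathbb CP^{p^{s+t+1}}_+$, $M=H^*Y$ and $d=\dim M$. The spectrum $eY^{\wedge k}$ is nontrivial and has even cells.

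The operation dual to $\xi_t^w$ sends $y^j$ to $\binom jwy^{j+w(p^t-1)}$. For $0<w<p^s$ it lowers the residue of $j$ modulo $p^s$, while $x$ preserves that residue. Filter $M^{\otimes k}$ by the sum of the residues. Then $x$ acts on the associated graded as a derivation.

Since $x^{p-1}y^{(p-1)p^s}\ne0$, we can split $M$ over $\mathbb F_p[x]/x^p$ as the sum of a submodule $U$ and a nonzero free module. For the derivation action, $M^{\otimes k}$ is then $\Sigma_k$-equivariantly the sum of $U^{\otimes k}$ and a free module. As $eU^{\otimes k}=0$, the associated graded of $eM^{\otimes k}$ is free. So $eM^{\otimes k}$ is free. ∎

## References

- [Ada] J. F. Adams, *Stable homotopy and generalised homology*, Univ. of Chicago Press, 1974.
- [AGM] J. F. Adams, J. H. Gunawardena, H. Miller, The Segal conjecture for elementary abelian $p$-groups, *Topology* 24 (1985).
- [AM] J. F. Adams, H. R. Margolis, Modules over the Steenrod algebra, *Topology* 10 (1971).
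- [AKQ] G. Angelini-Knoll, J. D. Quigley, A homological approach to chromatic complexity of algebraic K-theory, arXiv:1908.09164.
- [AKS] G. Angelini-Knoll, A. Salch, Commuting unbounded homotopy limits with Morava K-theory, arXiv:2003.03510.
- [BSS] T. Barthel, T. Schlank, N. Stapleton, Chromatic homotopy theory is asymptotically algebraic, *Invent. Math.* 220 (2020).
- [BL] J. Beardsley, T. Lawson, Skeleta and categories of algebras, arXiv:2110.09595.
- [BvdB] A. Bondal, M. Van den Bergh, Generators and representability of functors in commutative and noncommutative geometry, *Mosc. Math. J.* 3 (2003).
- [Bou] A. K. Bousfield, The localization of spectra with respect to homology, *Topology* 18 (1979).
- [BR] R. Bruner, J. Rognes, Differentials in the homological homotopy fixed point spectral sequence, *Algebr. Geom. Topol.* 5 (2005).
- [CMNN] D. Clausen, A. Mathew, N. Naumann, J. Noel, Descent and vanishing in chromatic algebraic K-theory via group actions, *Ann. Sci. Éc. Norm. Supér.* 57 (2024).
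- [GWX] B. Gheorghe, G. Wang, Z. Xu, The special fiber of the motivic deformation of the stable homotopy category is algebraic, *Acta Math.* 226 (2021).
- [Hov] M. Hovey, Bousfield localization functors and Hopkins' chromatic splitting conjecture, *Contemp. Math.* 181 (1995).
- [KM] L. Keenan, J. McCandless, A chromatic vanishing result for TR, arXiv:2310.04388.
- [KMN] A. Krause, J. McCandless, T. Nikolaus, Polygonic spectra and TR with coefficients, arXiv:2302.07686.
- [Lin] W. H. Lin, On conjectures of Mahowald, Segal and Sullivan, *Math. Proc. Cambridge Philos. Soc.* 87 (1980).
- [LNR] S. Lunøe-Nielsen, J. Rognes, The topological Singer construction, *Doc. Math.* 17 (2012).
- [MRS] M. Mahowald, D. Ravenel, P. Shick, The triple loop space approach to the telescope conjecture, *Contemp. Math.* 271 (2001).
- [MR] M. Mahowald, C. Rezk, Brown–Comenetz duality and the Adams spectral sequence, *Amer. J. Math.* 121 (1999).
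- [Mit] S. Mitchell, Finite complexes with $A(n)$-free cohomology, *Topology* 24 (1985).
- [MP] J. C. Moore, F. P. Peterson, Nearly Frobenius algebras, Poincaré algebras and their modules, *J. Pure Appl. Algebra* 3 (1973).
- [NS] T. Nikolaus, P. Scholze, On topological cyclic homology, *Acta Math.* 221 (2018).
- [Pet] E. Peterson, Coalgebraic formal curve spectra and spectral jet spaces, *Geom. Topol.* 24 (2020).
- [Rav84] D. Ravenel, Localization with respect to certain periodic homology theories, *Amer. J. Math.* 106 (1984).
- [Rav86] D. Ravenel, *Complex cobordism and stable homotopy groups of spheres*, Academic Press, 1986.
- [Rav92] D. Ravenel, *Nilpotence and periodicity in stable homotopy theory*, Ann. of Math. Stud. 128, 1992.
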